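# The Pólya–Carlson dichotomy for compact group automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Miles and Ward conjectured that the dynamical zeta function of a compact abelian group automorphism is either rational or has its circle of convergence as a natural boundary. We disprove this for mixing solenoid automorphisms in every dimension. We then prove that the conjectured natural boundary occurs for almost every solenoid automorphism. We also prove a corrected dichotomy, stated at the circle of meromorphy, for all pro-$p$ groups, and show that it fails for general compact groups. The main tool is a new extension of Szegő's theorem to power series whose coefficients are powers of a fixed integer.

## 1. Introduction

Let $\theta$ be an automorphism of a compact metrizable abelian group, and assume that $F(n)=\#\{x:\theta^nx=x\}$ is finite for all $n\ge1$. Put
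$$\zeta(z)=\exp\sum_{n\ge1}\frac{F(n)}n z^n,\qquad Z(z)=\frac{z\zeta'(z)}{\zeta(z)}=\sum_{n\ge1}F(n)z^n .$$
Both series have the same radius of convergence $R$, which we assume is positive. Let $\rho\ge R$ be the radius of the largest disc about $0$ in which $Z$ is meromorphic. A circle is a *natural boundary* if the function has no meromorphic continuation through any of its points.

The basic examples are the $S$-integer systems of Chothi, Everest and Ward [CEW]. Let $K$ be a global field and let $\xi\in K^\times$ not be a root of unity. Let $P(\xi)$ be the set of non-archimedean places at which $\xi$ is a unit. For $T\subseteq P(\xi)$, let $X(\xi,T)$ be the system dual to multiplication by $\xi$ on $\{x\in K:|x|_v\le1\ \forall v\in T\}$. A product $\prod_{j=1}^kX(\xi_j,T_j)$ has
$$F(n)=\prod_{j=1}^k\prod_{v\in T_j}|\xi_j^n-1|_v^{-1}.\tag{1}$$

For number fields this product is a mixing automorphism of a *solenoid*, meaning a finite-dimensional compact connected abelian group. Conversely, Miles [Mi] showed that every ergodic solenoid automorphism has counts of the form (1). Sabitova's formula for toroidal solenoids [Sa] is an instance with $T$ cofinite. The main question about these counts is the following.

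**Conjecture** (Bell–Miles–Ward [BMW]; see also [MSW]). *Either $\zeta$ is rational or $|z|=R$ is a natural boundary for $\zeta$.*

### Previous results

- Everest, Stangoe and Ward [ESW] found a natural boundary for the system dual to multiplication by $2$ on $\mathbb Z[1/6]$.
- Bell, Miles and Ward [BMW] proved the conjecture for solenoids when all $T_j$ are cofinite and no $\xi_j$ has a conjugate of modulus one. In dimension one they also treated finite and extremely thin $T$.
- Baril Boudreau, Holmes and Nguyen [BHN] removed the condition on conjugates. They note that no general approach is known when infinitely many places are omitted.
- In positive characteristic, Bell, Gunn, Nguyen and Saunders [BGNS] proved that $\zeta$ is algebraic or has a natural boundary for matrix endomorphisms of $\mathbb F_q((1/t))^d/\mathbb F_q[t]^d$.
- For random $T$, Ward proved that $\zeta$ is almost surely irrational over number fields [W1]. For $\xi=t\in\mathbb F_p(t)$, he proved that it is almost surely not algebraic, except possibly for two primes $p$ [W2].

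### New results

**Theorem 1** (The conjecture is false).

1. *There is a mixing automorphism of a one-dimensional solenoid with $R=\frac12$ whose zeta function is irrational and continues analytically through every point of $|z|=\frac12$ other than $\pm\frac12$.*
2. *In every dimension $d\ge2$ there is a mixing solenoid automorphism with*
$$\zeta(z)=\frac{1+z}{\sqrt{1-4z^2}}.$$
3. *In every dimension $d\ge2$ there is one with $R=\frac12$ whose zeta function is irrational and meromorphic in $|z|<1$.*

These examples are elementary, and in each of them $Z$ has only poles on $|z|=R$. This suggests a *corrected dichotomy*: either $Z$ is rational or $|z|=\rho$ is a natural boundary for $Z$. Our principal positive result proves it for all pro-$p$ groups.

**Theorem 2** (The corrected dichotomy). *Let $\theta$ be a continuous endomorphism of a pro-$p$ group, with all $F(n)$ finite and $R>0$. Then either $Z$ is rational, or $\rho\le1$ and $|z|=\rho$ is a natural boundary for $Z$. In the second case $\zeta$ cannot be continued along any path leaving $|z|<\rho$.*

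This covers every $S$-integer system in positive characteristic, with no restriction on the set of places. For solenoids, the natural boundary of the original conjecture occurs almost surely.

**Theorem 3** (Typical solenoids). *Fix $\xi_1,\dots,\xi_k$ in number fields as above, and fix $\kappa>0$. Put each $v\in P(\xi_j)$ into $T_j$ independently, with probability in $[\kappa,1-\kappa]$. Then almost surely $|z|=R$ is a natural boundary for both $Z$ and $\zeta$.*

**Theorem 4** (General groups). *There is an automorphism of a compact metrizable abelian group with $R=\rho=\frac12$ such that $z=\frac12$ is the only singularity of $Z$ on $|z|=\frac12$. The group can be taken zero-dimensional, or connected with $\theta$ mixing.*

So the corrected dichotomy fails for general compact groups. We do not decide whether it holds for *every* solenoid.

Theorem 2 comes from a theorem about power series. Szegő [Sz] proved that a series with finitely many distinct coefficients is rational or has the unit circle as a natural boundary. The Pólya–Carlson theorem gives the same conclusion for integer coefficients and radius of convergence one. The next result allows exponentially large coefficients, with arbitrary fluctuations in size.

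**Theorem 5.** *Let $q\ge2$ be an integer, let $U\subset\mathbb Z$ be finite, and put $V=\{uq^k:u\in U,\ k\in\mathbb Z\}$. Let $f=\sum_{n\ge0}a_nz^n$ have coefficients in $V$ and positive radius of convergence. Suppose that $f$ extends holomorphically to a sector*
$$\{0<|z|<R_1,\ |\arg z-\varphi|<\gamma\},\qquad \gamma>0,\ R_1<\infty.$$
*Then $f$ extends meromorphically to the whole disc $|z|<R_1$, with finitely many poles.*

Sections 2–4 prove Theorems 1, 3 and 4. Sections 5–7 prove Theorems 5 and 2.

An *arc* always means a proper closed arc of a circle centred at $0$. We use the following consequence of Runge's theorem several times.

**(R)** For an arc $J$, a point $z_0\notin J$ and $\eta>0$, there is a polynomial $Q$ with $Q(z_0)=1$ and $|Q|<\eta$ on $J$.

## 2. Proof of Theorem 1

Split the odd primes into $T_{\rm odd}$ and $T_{\rm even}$ according to the parity of the multiplicative order of $2$. Sets of primes defined through this order were used to study orbit growth in [BJSW]. Write $n=2^km$ with $m$ odd, and put
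$$W(z)=\frac{(1+2z)(1-z)}{(1-2z)(1+z)},\qquad\text{so that}\qquad \sum_{m\text{ odd}}\frac{2^m-1}m z^m=\tfrac12\log W(z).$$

**Part 1.** Take $X(2,T_{\rm odd})$. We have
$$2^n-1=(2^m-1)\prod_{0\le j<k}\big(2^{2^jm}+1\big).$$
Every prime factor of $2^m-1$ lies in $T_{\rm odd}$. Every prime factor of the other terms lies in $T_{\rm even}$, since $-1$ is a power of $2$ modulo such a prime. Hence $F(n)=2^m-1$, and
$$\zeta(z)=\prod_{k\ge0}W(z^{2^k})^{1/2^{k+1}}.$$
The product over $k\ge1$ is holomorphic and zero-free in $|z|<2^{-1/2}$. The factor $W(z)^{1/2}$ has branch points at $\pm\frac12$ and continues through every other point of $|z|=\frac12$.

**Part 2.** Take $X(2,T_{\rm even})\times X(-2,T_{\rm odd})$. For even $n$, formula (1) gives $F(n)=2^n-1$. For odd $n$, no prime of $T_{\rm even}$ divides $2^n-1$ and no prime of $T_{\rm odd}$ divides $2^n+1$, so $F(n)=1$. Therefore
$$\zeta(z)^2=\frac{1-z^2}{1-4z^2}\cdot\frac{1+z}{1-z}=\frac{(1+z)^2}{1-4z^2}.$$

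**Part 3.** Take $X(2,T_{\rm odd})\times X(5,\{2\})$. Since $|5^n-1|_2^{-1}=2^{k+2}$, we have $F(n)=2^{k+2}(2^m-1)$. Thus $\zeta(z)=\prod_{k\ge0}W(z^{2^k})^2$, which is meromorphic in $|z|<1$ with infinitely many poles.

To raise the dimension, multiply by copies of $X(2,\varnothing)$, which has $F\equiv1$. ∎

The same construction with $t\in\mathbb F_3(t)$ and the places where $t$ has odd order gives $F(2^km)=3^m$. Here $R=\frac13$ and $\rho=1$, so $\rho$ cannot be replaced by $R$ in Theorem 2.

## 3. Proof of Theorem 3

Analytic continuation allows each coefficient to be predicted from the earlier ones. A random primitive divisor defeats the prediction.

**Lemma 6.** *Let $f$ have radius of convergence $R\in(0,\infty)$, and suppose that $|z|=R$ is not a natural boundary. Then there are $Q\in\mathbb Q(i)[z]$ with $Q(0)=1$ and an integer $m\ge1$ such that the coefficient $c_n$ of $z^n$ in $Q^{\lfloor n/m\rfloor}f$ satisfies $\limsup|c_n|^{1/n}<1/R$.*

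*Proof.* The function $f$ is holomorphic near some closed sector $\Sigma=\{|z|\le R_1,\ |\arg z-\varphi|\le\gamma\}$ with $R_1>R$. By (R), after decreasing $R_1$, there is $Q\in\mathbb Q(i)[z]$ with $Q(0)=1$ and $|Q|\le\frac12$ on
$$\{R^2/R_1\le|z|\le R_1,\ \gamma\le|\arg z-\varphi|\le\pi\}.$$
Let $M=\max_{|z|\le R_1}|Q|$. Choose $m$ with $M^{1/m}/R_1<1/R$. Then choose $R_2\in(R^2/R_1,R)$ with $2^{-1/m}/R_2<1/R$. Cauchy's formula on the boundary of $\{|z|\le R_2\}\cup\Sigma$ gives
$$c_n=O\big(M^{n/m}R_1^{-n}+2^{-n/m}R_2^{-n}\big).\qquad∎$$

In (1) we have $1\le F(n)\le C^n$, so $0<R\le1$. By Schinzel's primitive divisor theorem [Sc], for every sufficiently large $n$ there is a place $v_n\in P(\xi_1)$ modulo which $\xi_1$ has order exactly $n$. Let $\chi_n$ be the indicator of the event $v_n\in T_1$. Let $\mathcal F_n$ be the $\sigma$-algebra generated by all the random choices except the $\chi_l$ with $l>n$.

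The values $F(1),\dots,F(n-1)$ are $\mathcal F_{n-1}$-measurable. Given $\mathcal F_{n-1}$, the count $F(n)$ has two possible values, according to $\chi_n$, and their ratio is at least $2$. Their difference $\Delta_n>0$ is $\mathcal F_{n-1}$-measurable and satisfies $\Delta_n\ge F(n)/2$.

Fix any $Q\in\mathbb Q(i)[z]$ with $Q(0)=1$ and any $m\ge1$, and define $c_n$ as in Lemma 6 with $f=Z$. Since $Q(0)=1$, the difference $c_n-F(n)$ is $\mathcal F_{n-1}$-measurable. So the two possible values of $c_n$ also differ by $\Delta_n$, and
$$\mathbb P\big(|c_n|\ge\Delta_n/2\ \big|\ \mathcal F_{n-1}\big)\ge\kappa .$$

For rational $\beta>0$, apply Lévy's conditional Borel–Cantelli lemma to the events $\{\Delta_n>\beta^n,\ |c_n|\ge\Delta_n/2\}$. Almost surely, if $\Delta_n>\beta^n$ infinitely often, then $|c_n|>\beta^n/2$ infinitely often. Hence $\limsup|c_n|^{1/n}\ge1/R$ almost surely.

There are only countably many pairs $(Q,m)$. So Lemma 6 shows that $|z|=R$ is almost surely a natural boundary for $Z$. It is then one for $\zeta$ too, because $Z=z\zeta'/\zeta$. ∎

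## 4. Proof of Theorem 4

We realize an overconvergent series of Ostrowski's type, up to an exponentially smaller error. We need one consequence of the Bombieri–Vinogradov theorem in short intervals [PPS]: for large $x$ and $n\le20\log_2x$, the interval $[x-x^{3/4},x]$ contains a prime congruent to $1$ modulo $n$.

Take $N_1$ large and put $N_{k+1}=N_k^3$. With $w=2z$, define
$$g(z)=\sum_n t_nz^n=\sum_k w^{N_k}\Big(\frac{1+w}2\Big)^{N_k-1}.$$
Then $0\le t_n\le2^n$, and $t_n=0$ outside the blocks $[N_k,2N_k)$. The sum over $k$ converges locally uniformly in $|w(1+w)|<2$, and it is unbounded as $w\uparrow1$. So $g$ has radius of convergence $\frac12$, and $z=\frac12$ is its only singularity on that circle.

We define integers $1\le\ell_n\le2^n$ inductively, with $\ell_n=1$ outside the blocks. Put $Y_n=\prod_{d\mid n,\,d<n}\ell_d$, and suppose that $N_k\le n<N_{k+1}$.

The divisors of $n$ in earlier blocks have sum at most $2n^{2/3}$. The proper divisors in block $k$ have the form $n/j$, where $j$ lies in a range $m\le j<2m$ for some integer $m\ge2$. Their sum is at most $(\frac12+\frac13)n$. Thus
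$$Y_n\le2^{5n/6+2n^{2/3}}\le2^{0.9n}.$$

If $t_n<2^{0.95n}$, set $\ell_n=1$. Otherwise put $x=t_n/Y_n\ge2^{n/20}$, and choose a prime $\ell_n\equiv1\pmod n$ in $[x-x^{3/4},x]$.

Let $\theta$ act on $\prod_{\ell_d>1}\mathbb Z/\ell_d\mathbb Z$ by multiplying the $d$-th coordinate by a unit of order $d$. Then
$$F(n)=Y_n\ell_n=t_n+O\big(2^{n-n/80}\big).$$
So $Z-g$ is holomorphic in a disc of radius greater than $\frac12$.

The singularity at $\frac12$ is not a pole. If it were, we would have $F(n)\sim cn^j2^n$ with $c\ne0$, whereas $F(n)\le2^{0.9n}$ outside the blocks. Hence $\rho=\frac12$.

For a connected mixing example, replace $\mathbb Z/\ell_d\mathbb Z$ by $X(\xi_d,\{\ell_d\})$. Here $\xi_d>1$ is an integer of order $d$ modulo $\ell_d$, chosen so that $\ell_d^2\nmid\xi_d^d-1$. This factor contributes $\ell_d|n|_{\ell_d}^{-1}$ to $F(n)$ when $d\mid n$, and contributes $1$ otherwise. Redefine $Y_n$ as the product of the contributions from $d<n$. This multiplies its bound by at most $n^{2\sqrt n}=2^{o(n)}$. Since $\ell_n\nmid n$, the rest of the proof is unchanged. ∎

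## 5. Rigidity of stationary sequences

The proof of Theorem 5 runs as follows. We choose in advance an integer polynomial $\Pi$ whose zeros include the reciprocals of all possible poles. If $\Pi(1/z)f(z)$ still had a singularity in $0<|z|<R_1$, then two limiting procedures (Sections 7 and 6) would produce a random sequence that is stationary up to scaling and is not annihilated by $\Pi$. In this section we show that such a sequence is periodic up to scaling. That will force $\Pi$ to annihilate it.

We may assume $\{0,1\}\subseteq U$. Put $\bar u=\max_{u\in U}|u|$. Factoring out the smallest power of $q$ gives the following separation property.

**(★)** An integer linear combination of elements of $V$, each either zero or of modulus at least $t$, is either zero or of modulus at least $t/\bar u$.

Let $S$ be the shift, $(Sb)_n=b_{n+1}$. In this section and the next, $\Pi\in\mathbb Z[w]$ is any polynomial with $\Pi(0)\ne0$, and $D$ is its degree.

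The set $\overline V=V\cup\{\infty\}$ is compact in the Riemann sphere. For $b\in\overline V^{\mathbb Z}$, let $b^\circ\in V^{\mathbb Z}$ be obtained by replacing each $\infty$ by $0$.

**Lemma 7.** *Suppose that $b^N\in V^{\mathbb Z}$ converges pointwise to $b\in\overline V^{\mathbb Z}$, and that $\Pi(S)b^N$ converges pointwise to $h\in\mathbb C^{\mathbb Z}$. Then $\Pi(S)b^\circ=h$.*

*Proof.* In the sum defining $(\Pi(S)b^N)_n$, collect the terms whose entries tend to $\infty$. Their sum is bounded, so by (★) it is eventually zero. ∎

For a Laurent polynomial $P=\sum p_jw^j$, write $\langle P,h\rangle=\sum p_jh_j$. We say that $h$ *has spectrum in* an arc $J$ if, for each compact neighbourhood $K\subset\mathbb C^\times$ of $J$, there is $C_K$ such that
$$|\langle P,h\rangle|\le C_K\max_K|P|\qquad\text{for all }P.$$

The next lemma recovers a term of such a sequence from its neighbours, even when a small proportion of them is unavailable. Removing unwanted coefficients by a polynomial multiplier is a device of Bell, Nguyen and Zannier [BNZ].

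**Lemma 8.** *Let $J$ be an arc of the unit circle. There are $c,\varepsilon>0$ and a compact neighbourhood $K\subset\{e^{-c/2}\le|w|\le e^{c/2}\}$ of $J$ with the following property. Let $L$ be a sufficiently large integer, let $|n|\le L$, and let $B\subset[-L,L]$ be a set of at most $\varepsilon L$ integers. Then there is $P=\sum_{|j|\le L}p_jw^j$ with*
$$p_n=1,\qquad p_j=0\quad(j\in B\setminus\{n\}),\qquad\max_K|P|\le e^{-cL}.$$

*Proof.* Write $J=\exp(iI)$ for a compact interval $I$, and put $K_\delta=\{e^s:\operatorname{dist}(s,iI)\le\delta\}$. By (R), choose $Q$ of some degree $d$ with $Q(0)=1$ and $|Q|<\frac13$ on $J$. Put $\widetilde Q(w)=\overline{Q(1/\bar w)}$ and $c=1/(4d)$. Choose $0<\delta\le c/2$ so that $|Q|,|\widetilde Q|\le e^{-1}$ on $K_{2\delta}$.

Let $P_0=w^nQ^{\lfloor L/d\rfloor}$ if $n\le0$, and let $P_0=w^n\widetilde Q^{\lfloor L/d\rfloor}$ if $n>0$. Its exponents lie in $[-L,L]$, and its coefficient of $w^n$ is $1$. For $L\ge4d$ we have $|P_0|\le e^{-2cL}$ on $K_{2\delta}$. Now put
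$$P=\prod_{j\in B\setminus\{n\}}\frac{w\frac{d}{dw}-j}{n-j}\;P_0 .$$
This polynomial has the required coefficients.

Suppose that there are $m\ge1$ factors, and take $\varepsilon\le1$. The product of the denominators has modulus at least $m!/2^m\ge(m/2e)^m$. Apply Cauchy's estimate in the variable $s=\log w$, shrinking the neighbourhood by $\delta/m$ at each factor. Each numerator then multiplies the maximum by at most $m/\delta+L\le2L/\delta$. So on $K=K_\delta$,
$$|P|\le\Big(\frac{4eL}{\delta m}\Big)^me^{-2cL}\le\Big(\frac{4e}{\delta\varepsilon}\Big)^{\varepsilon L}e^{-2cL}.$$
This is at most $e^{-cL}$ when $\varepsilon$ is small. ∎

Let $\mathcal X=(V^{\mathbb Z}\setminus\{0\})/q^{\mathbb Z}$, the Borel space of nonzero sequences up to multiplication by powers of $q$.

**Proposition 9.** *Let $J$ be an arc and let $\mu$ be an ergodic $S$-invariant probability measure on $\mathcal X$. Suppose that, for almost every $[b]$, the sequence $\Pi(S)b$ is nonzero and has spectrum in $J$. Then some such $b$ satisfies $S^mb=q^sb$ for integers $m\ge1$ and $s$.*

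Like Borichev, Sodin and Weiss [BSW], who treated stationary processes with uniformly discrete values, we prove this by finding an atom. Here the values accumulate at $0$, and Lemma 8 lets us discard the very small ones.

*Proof.* Let $J$ lie on $|w|=r$, and apply Lemma 8 to $J/r$. For $h=\Pi(S)b$, define
$$\|b\|=\sup\Big\{\Big|\sum_j p_jr^{-j}h_j\Big|:\ \max_K|P|\le1\Big\}.$$
Almost surely $0<\|b\|<\infty$. Multiplying test polynomials by powers of $w$ gives
$$\|S^nb\|\ge r^ne^{-c|n|/2}\|b\|.\tag{2}$$

Call $n$ *bad for $b$* if $0<|b_{n+j}|<\eta\|S^nb\|$ for some $0\le j\le D$. This condition is invariant under scaling and compatible with the shift. Fix $\eta>0$ so small that $0$ is bad with probability less than $\varepsilon/8$.

By the ergodic theorem, for large $L_1$ the following holds on a set $\mathcal G\subset\mathcal X$ of positive measure: for every $L\ge L_1$, at most $\varepsilon L/3$ integers in $[-L,L]$ are bad. Enlarge $L_1$ so that, for all $L\ge L_1$, Lemma 8 applies and
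$$\varepsilon L/3\ge2,\qquad 2qe^{-cL}<\eta e^{-cL/2}/\bar u.\tag{3}$$
Represent each class in $\mathcal G$ by the sequence with $1\le\|b\|<q$.

We claim that two such representatives $b,b'$ that agree on $[-L_1,L_1+D]$ are equal. Let $B$ be the union of their sets of bad integers, and put
$$d_j=r^{-j}\big(\Pi(S)(b-b')\big)_j.$$
By (2) and (★),
$$n\notin B\quad\Longrightarrow\quad d_n=0\ \text{ or }\ |d_n|\ge\eta e^{-c|n|/2}/\bar u.\tag{4}$$

We show by induction on $L\ge L_1$ that $d$ vanishes on $[-L,L]\setminus B$. The case $L=L_1$ holds by assumption. Let $L>L_1$ and $n=\pm L\notin B$. Apply Lemma 8 with the set $(B\cap[-L,L])\cup\{\pm L\}$, which has at most $\varepsilon L$ elements. The inductive hypothesis gives $\langle P,d\rangle=d_n$. Hence
$$|d_n|\le(\|b\|+\|b'\|)e^{-cL}\le2qe^{-cL}.$$
By (3) and (4), $d_n=0$.

So $d$ is supported on $B$. For any fixed $n$, Lemma 8 with the set $B\cap[-L,L]$ now gives $|d_n|\le2qe^{-cL}$ for all large $L$. Thus $\Pi(S)(b-b')=0$. Since $\Pi(0)\ne0$, this recurrence can be run in both directions from the interval of agreement. Hence $b=b'$, proving the claim.

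Since $V$ is countable, the claim shows that $\mathcal G$ is countable. So $\mu$ has an atom $[b]$. All its shifts have the same mass, so its orbit in $\mathcal X$ is finite. ∎

## 6. Constructing a stationary sequence

**Proposition 10.** *Let $0<\tau<\pi$ and $\lambda\in\mathbb C^\times$. Let $G\not\equiv0$ be entire, with $|G(x+iy)|\le Ce^{\tau|y|}$. Suppose that $b\in V^{\mathbb Z}$ satisfies $\Pi(S)b=(\lambda^nG(n))_{n\in\mathbb Z}$. Then there are $\sigma\in[-\tau,\tau]$ and a measure $\mu$ satisfying the hypotheses of Proposition 9 with*
$$J=\{\lambda e^{\sigma+it}:|t|\le\tau\}.$$

The function $G$ may tend to zero along the real axis, so its translates must be rescaled before averaging. We control the rescaled translates through the logarithmic derivative of an outer function. For stationary families of analytic maps into a half-plane, compare [AW].

*Proof.* **Step 1: a majorant.** Let $\mathbb H$ be the upper half-plane, and write $G^*(z)=\overline{G(\bar z)}$.

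The function $e^{i\tau z}G$ is bounded on $\mathbb H$ and analytic across $\mathbb R$. So its canonical factorization has the form $e^{iaz}\mathcal B\,O$, with $a\ge0$, $\mathcal B$ a Blaschke product meromorphic in $\mathbb C$, and $O$ outer. Put
$$E=e^{-i\tau z}O=e^{-iaz}G/\mathcal B.$$
This function is entire. We claim that it has these properties:

- **(a)** $E$ has no zeros in $\mathbb H$, and $|E|=|G|$ on $\mathbb R$.
- **(b)** Both $|E(x+iy)|$ and $|G(x+iy)|$ are at most $|E(x+i|y|)|$.
- **(c)** $|E(x+iy)|$ is nondecreasing in $y\ge0$.

Property (a) holds by construction. Maximality of outer functions gives $|G|,|G^*|\le|E|$ on $\mathbb H$. Since $EE^*=GG^*$, we also have $|E^*|\le|E|$ there. This proves (b).

For (c), consider
$$u(x+iy)=\log|E(x+i|y|)|=\max(\log|E|,\log|E^*|)(x+iy).$$
It is subharmonic in $\mathbb C$, harmonic off $\mathbb R$, and at most $\tau|y|+\log C$. Hadamard's representation [HK, Ch. 4] gives
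$$u(z)=\operatorname{Re}(c_0+c_1z)+\int_{|t|\le1}\log|z-t|\,dm(t)+\int_{|t|>1}\Big(\log\Big|1-\frac zt\Big|+\frac xt\Big)dm(t)$$
for a positive measure $m$ on $\mathbb R$. Since $u$ is even in $y$, the constant $c_1$ is real. Each term is then nondecreasing in $|y|$, which proves (c).

On $\mathbb H$ define
$$\Phi=iE'/E=\partial_y\log|E|+i\,\partial_x\log|E|,\qquad\psi=\frac{\Phi-\tau}{\Phi+\tau}.$$
By (c), $\operatorname{Re}\Phi\ge0$, so $|\psi|\le1$. The integral formula for an outer function gives
$$\Phi(z)=\tau+\frac1\pi\int_{\mathbb R}\frac{\log|G(t)|}{(t-z)^2}\,dt .$$
Since $\log|G(t)|/(1+t^2)$ is integrable, dominated convergence yields
$$\psi(iy)\to0\qquad(y\to\infty).\tag{5}$$

**Step 2: a compact dynamical system.** Consider the triples
$$\big(q^k\lambda^nE(\cdot+n),\ q^k\lambda^nG(\cdot+n),\ q^kS^nb\big),\qquad k,n\in\mathbb Z.$$
Take their closure, using locally uniform convergence in the first two entries and the topology of $\overline V^{\mathbb Z}$ in the third. Discard the triples whose first entry vanishes at $i$.

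By Hurwitz's theorem and Lemma 7, each remaining triple $(E_\omega,G_\omega,b_\omega)$ satisfies (a)–(c) and
$$\Pi(S)b_\omega^\circ=(\lambda^nG_\omega(n))_n.\tag{6}$$

Let $Y$ be the quotient of this space by the free and proper scaling action of $q^{\mathbb Z}$. The functions $\Phi_\omega$ and $\psi_\omega$, formed from $E_\omega$ as above, depend only on $\omega\in Y$. The map
$$(E,G,b)\mapsto(\lambda E(\cdot+1),\lambda G(\cdot+1),Sb)$$
induces a homeomorphism $\widehat S$ of $Y$, and $\psi_{\widehat S\omega}(z)=\psi_\omega(z+1)$.

Each set $\{\omega:|\Phi_\omega(i)|\le M\}$ is compact. To see this, normalize by $1\le|E_\omega(i)|\le q$. Since $\operatorname{Re}\Phi_\omega\ge0$, the functions $\Phi_\omega$ are locally uniformly bounded on $\mathbb H$, and hence so are the $E_\omega$. By (b) and (c), both $E_\omega$ and $G_\omega$ are then locally uniformly bounded on $\mathbb C$. Montel's theorem applies.

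Thus $Y$ has a metrizable one-point compactification $Y\cup\{*\}$, and $\widehat S$ extends to it by fixing $*$. Put $\psi_*\equiv1$. If $\omega\to*$, then $\psi_\omega(i)\to1$. By Montel's theorem and the maximum principle, $\psi_\omega\to1$ locally uniformly. So $\psi_\omega$ depends continuously on $\omega\in Y\cup\{*\}$.

**Step 3: an invariant measure on $Y$.** Let $\omega_0$ be the class of the original triple. Let $\nu$ be a weak limit point of the measures $\frac1N\sum_{0\le n<N}\delta_{\widehat S^n\omega_0}$. It is an invariant probability measure on $Y\cup\{*\}$.

Fix $t>0$. By (5) and Vitali's theorem, $\psi(Nz+it)\to0$ for every $z\in\mathbb H$ as $N\to\infty$. Moving the path of integration to a semicircle shows that $\int_0^1\psi(Nx+it)\,dx\to0$. Also $|\psi'|\le1/t$ on $\operatorname{Im}z=t$, so we may compare sums with integrals to get
$$\Big|\int\psi_\omega(it)\,d\nu(\omega)\Big|\le\frac1t.\tag{7}$$

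Apply the ergodic theorem to $\omega\mapsto\int_0^1\psi_\omega(x+i)\,dx$. For almost every $\omega$, the averages $\frac1X\int_0^X\psi_\omega(x+i)\,dx$ have a common limit $\ell(\omega)$ as $X\to\pm\infty$. So the functions $x\mapsto\psi_\omega(Xx+i)$ converge weak-$*$ in $L^\infty(\mathbb R)$ to the constant $\ell(\omega)$. The Poisson formula then gives
$$\psi_\omega(z)\to\ell(\omega)\quad\text{as }z\to\infty\text{ in any cone }\operatorname{Im}z\ge\epsilon|z|,\ \epsilon>0.\tag{8}$$

By (7) and (8), $\int\ell\,d\nu=0$. So there is an ergodic component $\nu'$ on which (8) holds almost surely with a constant $\ell$ satisfying $\operatorname{Re}\ell\le0$. Since $\ell(*)=1$, the measure $\nu'$ is carried by $Y$.

**Step 4: the spectrum.** Write
$$\tau\,\frac{1+\ell}{1-\ell}=\tau'+i\sigma.$$
This number has modulus at most $\tau$, because $\operatorname{Re}\ell\le0$. For $\nu'$-almost every $\omega$, the function $\Phi_\omega$ tends to it in cones. Integrating, we get
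$$\log|E_\omega(x+iy)|=\sigma x+\tau'y+o(|z|)\qquad\text{in cones}.$$

For arbitrary $z=x+iy$, properties (b) and (c) bound $|G_\omega(z)|$ by the value of $|E_\omega|$ at $x+i(|y|+\epsilon|z|)$. Since $\epsilon>0$ is arbitrary,
$$\log|G_\omega(z)|\le\sigma x+\tau|y|+o(|z|)\qquad(z\to\infty\text{ in }\mathbb C).$$

By Pólya's representation theorem [Bo, Ch. 5],
$$G_\omega(z)=\oint e^{zs}\phi_\omega(s)\,ds,$$
where $\phi_\omega$ is holomorphic off the segment $\sigma+i[-\tau,\tau]$. The contour surrounds this segment and may be arbitrarily close to it. By (6),
$$\langle P,\Pi(S)b_\omega^\circ\rangle=\oint P(\lambda e^s)\phi_\omega(s)\,ds.$$
So $\Pi(S)b^\circ_\omega$ has spectrum in $J$.

By (a), $G_\omega\not\equiv0$. Since $\tau<\pi$, Carlson's uniqueness theorem [Bo, Ch. 9] shows that $G_\omega$ does not vanish at all integers. So $\Pi(S)b_\omega^\circ\neq0$. We take $\mu$ to be the image of $\nu'$ under $\omega\mapsto[b_\omega^\circ]$. ∎

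## 7. Proofs of Theorems 5 and 2

### Proof of Theorem 5

Choose $0<R_0<R_1$ so that $f$ converges in $|z|<R_0$. Assume $\gamma<\pi$, and put $\tau=\pi-\gamma/2$.

**Step 1: the possible poles.** Let $\mathcal A$ be the set of algebraic numbers $\alpha$ with the following three properties:

- $\alpha^m\in q^{\mathbb Z}$ for some $m\ge1$;
- $e^{-\pi}/R_1\le|\alpha|\le e^\pi/R_0$;
- all conjugates of $\alpha$ lie in one arc of angle $2\tau$.

We show that $\mathcal A$ is finite. Let $\alpha_1,\dots,\alpha_d$ be the conjugates of $\alpha\in\mathcal A$. Their ratios are roots of unity, so $\prod_{j\ne k}(1-\alpha_j/\alpha_k)$ is a nonzero rational integer. Thus
$$\prod_{j\ne k}\Big|\frac{\alpha_j}{|\alpha|}-\frac{\alpha_k}{|\alpha|}\Big|\ge1.$$
An arc of angle $2\tau$ on the unit circle has transfinite diameter $\sin(\tau/2)<1$. As in Fekete's classical argument, this bounds $d$. The logarithmic height of $\alpha$ equals $\big|\log|\alpha|\big|$, which is also bounded. Northcott's theorem gives finiteness.

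Choose $\Pi\in\mathbb Z[w]$ vanishing on $\mathcal A$, with $\Pi(0)\ne0$. Put $a_n=0$ for $n<0$, and let
$$h=\Pi(S)a,\qquad H(z)=\sum_{n\ge0}h_nz^n.$$
Then $H$ differs from $\Pi(1/z)f(z)$ by a polynomial in $1/z$. So $H$ extends to the given sector, and its radius of convergence $R_H$ is at least $R_0$. It suffices to prove that $R_H\ge R_1$. Suppose instead that $R_H<R_1$.

**Step 2: interpolation.** Put $\lambda=-e^{-i\varphi}/R_H$ and $g(z)=H(z/\lambda)$. This series has radius of convergence $1$, and it extends to the sector $0<|z|<R_1/R_H$, $|\arg(-z)|<\gamma$.

Fix $1<r_1<R_1/R_H$. Let $\Gamma_\epsilon$ consist of the arc $\{|z|=e^{-\epsilon},\ |\arg z|\le\tau\}$ and the two radial segments joining its ends to $r_1e^{\pm i\tau}$, oriented from $r_1e^{-i\tau}$ to $r_1e^{i\tau}$. Using the principal branch, define
$$G_0(w)=\frac1{2\pi i}\int_{\Gamma_\epsilon}g(z)z^{-w-1}\,dz .$$
This function is entire and does not depend on $\epsilon>0$. A direct estimate gives
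$$|G_0(x+iy)|\le C_\epsilon e^{\epsilon x+\tau|y|}\qquad(x\ge0).\tag{9}$$
Closing the contour along $|z|=r_1$, through the negative axis, gives
$$\lambda^{-n}h_n=G_0(n)+O(r_1^{-n})\qquad(n\ge0).\tag{10}$$
Since $g$ has radius of convergence $1$, there is a sequence of integers $N\to\infty$ along which $\log|G_0(N)|=o(N)$.

**Step 3: a limit that is bounded on the real axis.** Taking limits at peaks of the coefficients is an idea of Agmon [Ag]; see also [BS].

Let $x_N\ge0$ maximize $\log|G_0(x)|-(x-N)^2/N$ over $x\ge0$. Comparing with $x=N$ and using (9), we get
$$x_N=N+o(N),\qquad\log|G_0(x_N)|=o(N).$$
Put $s_N=2(x_N-N)/N$, which tends to $0$, and define
$$v_N(w)=\log\left|\frac{G_0(x_N+w)}{G_0(x_N)}\right|-\operatorname{Re}\Big(s_Nw+\frac{w^2}N\Big)-\tau|\operatorname{Im}w| .$$

Fix $0<\delta<\frac12$ and take $N$ large. The function $v_N$ is subharmonic in the upper and lower halves of the disc $|w|<\delta N$. On the real diameter it is at most $0$, by the choice of $x_N$. On the circle $|w|=\delta N$ it is at most $2\delta^2N$, by (9).

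For $|w|\le\delta N/2$, the harmonic measure of the semicircle at $w$ is at most $C|\operatorname{Im}w|/(\delta N)$, with $C$ an absolute constant. Hence $v_N(w)\le2C\delta|\operatorname{Im}w|$ there. Letting $N\to\infty$ and then $\delta\to0$, we obtain
$$\limsup_{N}\left|\frac{G_0(x_N+w)}{G_0(x_N)}\right|\le e^{\tau|\operatorname{Im}w|},$$
locally uniformly in $w$.

Let $n_N=\lfloor x_N\rfloor$, and choose $k_N\in\mathbb Z$ with $1\le|q^{k_N}\lambda^{n_N}G_0(x_N)|<q$. Along a subsequence,
$$q^{k_N}\lambda^{n_N}G_0(n_N+w)\longrightarrow G(w)$$
locally uniformly. The limit satisfies $|G(w)|\le qe^{\tau|\operatorname{Im}w|}$ and $\max_{[0,1]}|G|\ge1$.

Since $|q^{k_N}\lambda^{n_N}|=e^{o(N)}$, equation (10) gives $q^{k_N}h_{n_N+j}\to\lambda^jG(j)$ for each $j\in\mathbb Z$. Pass to a further subsequence along which $q^{k_N}S^{n_N}a$ converges in $\overline V^{\mathbb Z}$. By Lemma 7, the sequence $(\lambda^jG(j))_j$ lies in $\Pi(S)V^{\mathbb Z}$.

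**Step 4: the contradiction.** By Propositions 10 and 9, there is $b\in V^{\mathbb Z}$ with $S^mb=q^sb$ such that $\Pi(S)b$ is nonzero and has spectrum in an arc $J$. This arc has angle $2\tau$, and its radius is
$$e^\sigma/R_H\in[e^{-\pi}/R_1,\ e^\pi/R_0].$$

We can write
$$b_n=\sum_{\alpha^m=q^s}c_\alpha\alpha^n,\qquad c_\alpha=\frac1m\sum_{n=0}^{m-1}b_n\alpha^{-n}.$$
Then
$$\langle P,\Pi(S)b\rangle=\sum_\alpha c_\alpha\Pi(\alpha)P(\alpha).$$
The set $\Lambda=\{\alpha:c_\alpha\Pi(\alpha)\ne0\}$ is nonempty. It is stable under Galois conjugation, since the $b_n$ are rational.

We claim that $\Lambda\subset J$. Suppose that $\alpha\in\Lambda\setminus J$. By (R), choose $Q$ with $Q(\alpha)=1$ and $|Q|\le\frac12$ near $J$. Choose a polynomial $P_1$ equal to $1$ at $\alpha$ and to $0$ on the rest of $\Lambda$. Then
$$c_\alpha\Pi(\alpha)=\langle P_1Q^k,\Pi(S)b\rangle\to0\qquad(k\to\infty),$$
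which is impossible.

So each $\alpha\in\Lambda$ has all its conjugates in $J$, and therefore belongs to $\mathcal A$. Then $\Pi(\alpha)=0$, contradicting the definition of $\Lambda$. Hence $R_H\ge R_1$. ∎

### Proof of Theorem 2

The fixed points of $\theta^n$ form a finite subgroup of a pro-$p$ group, so $F(n)$ is a power of $p$.

By Borel's theorem [Br], a power series with integer coefficients that is meromorphic in a disc of radius greater than $1$ about $0$ is rational. So if $Z$ is not rational, then $\rho\le1$.

Suppose that $Z$ continued meromorphically through a point of $|z|=\rho$. It would then be meromorphic near a compact sector with vertex $0$ and radius $R_1>\rho$. That sector contains finitely many poles, so some narrower sector of the same radius contains none. Theorem 5, with $q=p$ and $U=\{0,1\}$, then makes $Z$ meromorphic in $|z|<R_1$. This contradicts the definition of $\rho$.

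Finally, a continuation of $\zeta$ along a path gives a meromorphic continuation of $Z=z\zeta'/\zeta$ along the same path. ∎
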